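\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\kb}{\overline{k}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{Unirationality of conic bundles ramified along line arrangements in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

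\begin{document}
\maketitle

\begin{abstract}
Standard conic bundles over the projective plane are unirational when the discriminant has degree at most eight. In large degree only special examples are known to be unirational. We prove that over $\overline{\FF}_p$ every conic bundle over the plane whose discriminant is a union of lines is unirational. The number of lines, their position and the Brauer class are arbitrary, and the same holds for Severi--Brauer bundles. We deduce this from a positive answer to a question of Iskovskikh for conic bundles over $\PP^1_k$, where $k$ is any infinite perfect field of characteristic $p$ and cohomological dimension at most one, provided that the singular fibres lie over an affine $\FF_q$-plane in $\kb$ or over an isotrivial set of points.
\end{abstract}

\section{Introduction}

An integral variety over a field $k$ is \textit{unirational} if its function field embeds over $k$ into a purely transcendental extension of $k$. We study this property for the following varieties.

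\begin{defi}
Let $S$ be a smooth integral variety and $D\subsetneq S$ a closed subset. A \textit{Severi--Brauer bundle over $S$, smooth outside $D$}, is an integral variety $X$ with a morphism $X\to S$ that restricts to a Severi--Brauer scheme over $S\setminus D$.
\end{defi}

The main example is a conic bundle whose discriminant, that is, the locus of singular fibres, lies in $D$. Over the projective line, the central problem goes back to Iskovskikh \cite{Isk}.

\begin{quest}\label{question}
Let $X\to\PP^1_k$ be a conic bundle with a smooth $k$-point. Must $X$ be unirational over $k$?
\end{quest}

In characteristic different from $2$, the answer is positive for at most seven singular fibres, the last step being due to Koll\'ar and Mella \cite{KM}. See \cite{CGM} for results on eight fibres. For an arbitrary number of fibres, it is positive over real closed, Henselian and pseudo-algebraically closed fields, by work of Iskovskikh, Yanchevski\u{\i} and Voronovich (see the introduction of \cite{Bou}, and also \cite{Kol}). Mestre \cite{Mes} treated finite fields that are large compared with the number of fibres. Boughattas \cite{Bou} recently took up the question over fields of cohomological dimension at most one. His results concern $2$-quasi-finite fields, whose Galois group is procyclic, and allow arbitrarily many non-split fibres over rational points.

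The fields of cohomological dimension one that matter most in geometry are the fields $k_0(s)$ with $k_0$ algebraically closed. Their Galois groups are very far from procyclic, and over them Question \ref{question} bears on the unirationality of threefolds. It gives the unirationality of standard conic bundles over $\PP^2$ with discriminant of degree at most $8$ \cite{Mel,KM}. Massarenti and Mella \cite{MM} constructed particular unirational examples with discriminant of arbitrarily large degree. For a general discriminant of large degree, Iskovskikh conjectured that unirationality fails. Diller, Ji and Riedl \cite{DJR} discuss this conjecture over $\mathbf{C}$, and exclude rational multisections of degree two for very general discriminants of degree at least $18$.

Our first result shows that, over $\overline{\FF}_p$, no bound on the degree is needed when the discriminant splits into lines.

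\begin{thm}\label{thmplane}
Let $k_0$ be an algebraically closed field of characteristic $p>0$, and let $D\subset\PP^2_{k_0}$ be a finite union of lines defined over $\overline{\FF}_p$. For any finite set of classes in $\br(\PP^2_{k_0}\setminus D)$, there is a dominant rational map $\PP^2_{k_0}\dashrightarrow\PP^2_{k_0}$ that pulls all of them back to zero. In particular, every conic bundle, and every Severi--Brauer bundle, over $\PP^2_{k_0}$ that is smooth outside $D$ is unirational.
\end{thm}

For example, if $p$ is odd and $f,g\in\overline{\FF}_p[s,x]$ are any two products of polynomials of degree one, then the threefold $fy^2+gz^2=1$ is unirational over $\overline{\FF}_p$. The theorem is not limited to classes given by one such symbol. For $d$ lines in general position and $p$ odd, it applies to all the $2^{(d-1)(d-2)/2}$ elements of $\br(\PP^2\setminus D)[2]$.

Theorem \ref{thmplane} comes from the following case of Question \ref{question}.

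\begin{thm}\label{thmline}
Let $k$ be an infinite perfect field of characteristic $p>0$ with $\cd(k)\leq1$. Let $B\subset\PP^1(\kb)$ be a finite Galois-stable set that satisfies one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item There are a power $q$ of $p$ and $c_1,c_2,c_3\in k$, with $c_2\neq0$, such that $B$ consists of roots of
\begin{equation}\label{affinepoly}
x^{q^2}+c_1x^q+c_2x+c_3.
\end{equation}
\item Some element of $\PGL_2(\kb)$ maps $B$ into $\PP^1(\overline{\FF}_p)$.
\end{enumerate}
For any finite set of classes in $\br(\PP^1_k\setminus B)$, there is a finite morphism $\varphi:\PP^1_k\to\PP^1_k$ that pulls all of them back to zero. In case (a), one may take $\varphi(\infty)$ to be any given element of $k$ that is not a root of \eqref{affinepoly}. In particular, every conic bundle, and every Severi--Brauer bundle, over $\PP^1_k$ that is smooth outside $B$ is unirational.
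\end{thm}

This also covers some irreducible plane discriminants.

\begin{cor}\label{corplane}
The conclusions of Theorem \ref{thmplane} hold for every $D$ contained in a curve
$$x^{q^2}+c_1(s,z)x^q+c_2(s,z)x+c_3(s,z)=0,$$
where $c_1,c_2,c_3$ are binary forms over $k_0$ of degrees $q^2-q$, $q^2-1$ and $q^2$, and $c_2\neq0$.
\end{cor}

These results do not settle Question \ref{question}. They say nothing about general discriminants, about characteristic zero, or about finite ground fields. The parametrisations that we construct may be inseparable.

As in \cite{Mes} and \cite{Bou}, we kill a Brauer class by following its residues under a base change. We do not, however, try to kill all the residues at once. We build a polynomial $\Lambda\in k(u)[x]$ such that the residue survives at only one point of each fibre over $B$, and such that this point does not depend on $u$. The pullback of the class by $\Lambda$ is then independent of $u$. We fix $x=P\in k$, let $u$ vary, and take $\varphi(u)=\Lambda(P)$.

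The construction of $\Lambda$ has two ingredients. The first is a finite Galois module on which every element that acts through an element of order not a power of $p$ on a given finite extension has no nonzero fixed vector. Quotients of linear groups with this kind of property are called Frobenius--Wielandt complements. Scoppola \cite{Sco} showed that their Sylow subgroups are unrestricted, and his theorem suggested our Theorem \ref{thmmodule}, which we prove directly. An additive polynomial whose kernel is such a module leaves a single residue in each fibre, but it moves the surviving points. The second ingredient moves them back: on an $\FF_q$-plane, an additive polynomial can be undone, up to Frobenius, by one whose kernel is the dual module. This rests on the duality for Moore determinants studied by Ore \cite{Ore}, Elkies \cite{Elk}, and Fresnel and Matignon \cite{FM}. That Frobenius can make arbitrarily many fibres of a pencil split in a prescribed way is already visible in the exceptional solutions to B\"uchi's problem \cite{PV}, which were the starting point of this construction.

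\subsection*{Outline of the paper}

Section \ref{secprelim} collects standard facts on residues and Moore determinants. Section \ref{seccrit} reduces the problem to the construction of $\Lambda$ (Theorem \ref{criterion}). Section \ref{secmodule} produces the Galois modules. In Section \ref{secmain}, we prove the duality identity in \S\ref{subsecundo} and construct $\Lambda$ in \S\ref{subsecfamily}. Theorem \ref{thmline} is proved in \S\ref{subsecline}, and Theorem \ref{thmplane} and Corollary \ref{corplane} in \S\ref{subsecplane}.

\section{Preliminaries}\label{secprelim}

\subsection{Notations}

Throughout, $p$ is a prime and $q$ is a power of $p$. The number $1$ counts as a power of $p$ when we speak of orders of group elements. For a field $F$, we write $F^s$ for a separable closure and $\Gamma_F=\gal(F^s/F)$, and $\cd(F)$ is the cohomological dimension of $\Gamma_F$. All actions and homomorphisms of profinite groups are continuous.

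If $k$ is perfect, we identify finite $\Gamma_k$-stable subsets of $\PP^1(\kb)$ with finite closed subsets of $\PP^1_k$. For $F=k(u)$ we take $F^s\supset\kb(u)$, so that $\Gamma_F$ acts on $\kb(u)$ through its quotient $\Gamma_k$.

\subsection{Brauer classes and residues}\label{subsecbrauer}

Let $F$ be a field of characteristic $p$ and $m$ an integer prime to $p$. A class $\alpha\in\br(F(x))[m]$ has a residue $\partial_t\alpha\in\Hom(\Gamma_{F(t)},\ZZ/m)$ at each closed point $t$ of $\PP^1_F$. The residue vanishes if $\alpha$ extends to a neighbourhood of $t$. We use the following facts.

\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $f:\PP^1_F\to\PP^1_F$ is finite, with ramification index $e$ at $t$, then $\partial_t(f^*\alpha)=e\cdot\res(\partial_{f(t)}\alpha)$. Residues are likewise compatible with separable extensions of the ground field \cite[Proposition 1.4.7]{CTS}.
\item\label{B2} If all residues of $\alpha$ vanish, then $\alpha$ comes from $\br(F)$ \cite[Theorem 6.9.1]{GS}.
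\item\label{B3} If $k$ is perfect and $\cd(k)\leq1$, then $\br(k)=0$ \cite[II, \S3.1]{Ser}.
\item\label{B4} A class in $\br(F)[p^e]$ is split by $F^{1/p^e}$ \cite[\S9.1]{GS}. So if $k$ is perfect, the $k$-morphism $u\mapsto u^{p^e}$ kills $\br(k(u))[p^e]$.
\end{enumerate}

The Brauer group of a smooth integral variety injects into that of its function field. We therefore test the vanishing of a pullback at the generic point. The next lemma is the easy half of Enriques' criterion.

\begin{lem}\label{enriques}
Let $X\to\PP^d_k$ be a Severi--Brauer bundle and $\alpha$ the class of its generic fibre. If $\Phi:\PP^d_k\dashrightarrow\PP^d_k$ is dominant and $\Phi^*\alpha=0$, then $X$ is unirational.
\end{lem}
\begin{proof}
The base change of the generic fibre by $\Phi$ is a projective space over $k(\PP^d)$. Its function field is purely transcendental over $k$ and contains $k(X)$.
\end{proof}

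\subsection{Additive polynomials and Moore determinants}

We refer to \cite[Chapter 1]{Gos} for what follows. Let $\Omega$ be a field containing $\FF_q$. For a finite $\FF_q$-subspace $V\subset\Omega$ of dimension $n$, put
$$e_V(x)=\prod_{v\in V}(x-v).$$
This polynomial has the form $\sum_{m=0}^n r_mx^{q^m}$ with $r_0\neq0$. In particular it is $\FF_q$-linear, and its derivative is a nonzero constant.

The \textit{Moore determinant} $\Delta(z_1,\dots,z_m)=\det(z_i^{q^{j-1}})_{1\leq i,j\leq m}$ is $\FF_q$-multilinear and alternating. It is nonzero exactly when the $z_i$ are linearly independent over $\FF_q$. If $v_1,\dots,v_n$ is a basis of $V$, then
\begin{equation}\label{moore}
\Delta(v_1,\dots,v_n,x)=\Delta(v_1,\dots,v_n)\,e_V(x).
\end{equation}

\section{A splitting criterion}\label{seccrit}

In this section $k$ is a perfect field of characteristic $p$ with $\cd(k)\leq1$, and $F=k(u)$. We fix a finite Galois-stable set $B\subset\kb$ and a finite Galois extension $E/k$ containing $B$, with group $G$. Note that $\infty\notin B$.

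\begin{defi}
A class $\alpha\in\br(\PP^1_k\setminus B)$ is \textit{of level $E$} if its order is prime to $p$ and, for each $b\in B$, the character $\partial_b\alpha$ of $\Gamma_{k(b)}$ is trivial on $\Gamma_E$.
\end{defi}

Any finitely many classes of order prime to $p$ are of level $E$ once $E$ is large enough.

\begin{thm}\label{criterion}
Let $Q$ be a power of $p$ and $A=\{b^{1/Q}:b\in B\}$. Suppose that $\Lambda\in F[x]$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The derivative of $\Lambda$ with respect to $x$ lies in $F^\times$.
\item We have $\Lambda(a)=a^Q$ for all $a\in A$.
\item If $y\in F^s\setminus A$ and $\Lambda(y)\in B$, then the image of $\Gamma_{F(y)}$ in $G$ is a $p$-group.
\end{enumerate}
Let $P\in k\setminus A$, and suppose that the rational function $\varphi=\Lambda(P)\in k(u)$ is not constant. Then $\varphi^*\alpha=0$ for every class $\alpha$ of level $E$.
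\end{thm}

\begin{proof}
View $\Lambda$ and $\sigma:x\mapsto x^Q$ as $F$-morphisms $\PP^1_F\to\PP^1_F$, and set
$$\beta=Q\cdot\Lambda^*\alpha_F-\sigma^*\alpha_F.$$
We have $\sigma^{-1}(B)=A$, and $A\subset\Lambda^{-1}(B)$ by (ii). So both terms are defined on the open set $U=\PP^1_F\setminus\Lambda^{-1}(B)$. By (i), the morphism $\Lambda$ is \'etale above $B$. Let $y\in F^s$ with $\Lambda(y)=b\in B$. We compute $\partial_y\beta$ with \ref{B1}.

Suppose that $y\notin A$. Then $\sigma^*\alpha_F$ has no residue at $y$. The residue of $\Lambda^*\alpha_F$ is the restriction of $\partial_b\alpha$ to $\Gamma_{F(y)}$. This character has order prime to $p$, and it factors through the image of $\Gamma_{F(y)}$ in $G$. It vanishes by (iii).

Suppose that $y\in A$. Then $b=y^Q$, and $k(y)=k(b)$ because $k$ is perfect. The ramification indices of $\Lambda$ and $\sigma$ at $y$ are $1$ and $Q$. Hence both terms of $\beta$ have residue $Q\cdot\res(\partial_b\alpha)$, and these cancel.

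By \ref{B2}, the class $\beta$ is constant. Both morphisms fix $\infty\in U$, so its value is $(Q-1)\alpha(\infty)_F$, which is zero by \ref{B3}. Thus $\beta=0$.

Since $\Lambda(P)$ is not constant, it does not lie in $B$, so $P\in U(F)$. Evaluating $\beta$ at $P$ gives
$$Q\cdot\varphi^*\alpha=\alpha(P^Q)_F\quad\text{in }\br(F).$$
The right-hand side vanishes by \ref{B3}, and the order of $\alpha$ is prime to $Q$.
\end{proof}

\section{Galois modules without fixed vectors}\label{secmodule}

Condition (iii) of Theorem \ref{criterion} will come from the following statement.

\begin{thm}\label{thmmodule}
Let $\Gamma$ be a profinite group with $\cd(\Gamma)\leq1$, and $\Gamma_0$ an open normal subgroup. For $g\in\Gamma$, let $o(g)$ be the order of the image of $g$ in $G=\Gamma/\Gamma_0$. There is a nonzero finite $\FF_p[\Gamma]$-module $M$ such that, whenever $o(g)$ is not a power of $p$, the element $g^{o(g)}$ fixes no nonzero vector of $M$.
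\end{thm}

We first need an explicit family of finite groups. They realise elementary abelian groups as Frobenius--Wielandt complements; compare \cite{Sco}.

\begin{lem}\label{lemgroup}
Let $\ell\neq p$ be a prime and $r$ a power of $\ell$. There are a finite $\ell$-group $H$, a surjection $\pi:H\to(\ZZ/\ell)^r$, and a nonzero finite-dimensional representation of $H$ over $\overline{\FF}_p$ on which no element outside $\ker\pi$ has the eigenvalue $1$.
\end{lem}

\begin{proof}
Let $L=\FF_{\ell^r}$. Let $R$ be the quotient by $T^{r+1}$ of the skew polynomial ring over $L$ with the rule $Ta=a^\ell T$. Put $H=1+RT$, and define a surjective homomorphism $\pi:H\to(L,+)\simeq(\ZZ/\ell)^r$ by $\pi(1+aT+\cdots)=a$. The element $z=1+T^r$ is central of order $\ell$.

Let $h=1+y$ with $y=aT+\cdots$. Since $R$ has characteristic $\ell$ and $T^{r+1}=0$, we have
$$h^r=1+y^r=1+a^{1+\ell+\dots+\ell^{r-1}}T^r=z^{N(a)},$$
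where $N:L\to\FF_\ell$ is the norm. Take the representation induced from a nontrivial character of $\langle z\rangle$. On it, $z$ acts as a primitive $\ell$-th root of unity. If $a\neq0$, then $N(a)\neq0$, so $h^r$ acts as a scalar different from $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmodule}]
Open subgroups of $\Gamma$ have cohomological dimension at most one. A homomorphism from such a subgroup to a finite group therefore lifts along any surjection of finite groups whose kernel is an $\ell$-group \cite[I, \S3.3, Proposition 14 and \S3.4, Proposition 16]{Ser}.

Fix a prime $\ell\neq p$ dividing $|G|$. Let $C\subset G$ be a cyclic subgroup whose order $o$ is divisible by $\ell$, and let $\Gamma_C\subset\Gamma$ be its preimage. Lift $\Gamma_C\to C\simeq\ZZ/o$ to
$$\chi_C:\Gamma_C\to\ZZ/\ell o.$$
On $\Gamma_0$, this homomorphism takes values in $o\ZZ/\ell o\ZZ\simeq\ZZ/\ell$. If the image of $g$ generates $C$, then $\chi_C(g)$ is prime to $\ell$, so $\chi_C(g^o)=o\chi_C(g)\neq0$. Taking all the $\chi_C$ together, and padding with zeros, we obtain a power $r$ of $\ell$ and a homomorphism $\chi:\Gamma_0\to(\ZZ/\ell)^r$ such that
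$$\chi(g^{o(g)})\neq0\quad\text{whenever }\ell\mid o(g).$$
Lift $\chi$ to the group $H$ of Lemma \ref{lemgroup}. This gives a representation $M_\ell$ of $\Gamma_0$ over $\overline{\FF}_p$. All eigenvalues of all elements on $M_\ell$ are roots of unity of $\ell$-power order. If $\ell\mid o(g)$, those of $g^{o(g)}$ are different from $1$.

Let $M_0$ be the tensor product of the $M_\ell$, or the trivial one-dimensional representation if there is no such prime $\ell$. An eigenvalue of $g^{o(g)}$ on $M_0$ is a product of roots of unity of pairwise coprime orders, one for each $\ell$. If $o(g)$ is not a power of $p$, then one factor is different from $1$, and so is the product.

Now induce $M_0$ from $\Gamma_0$ to $\Gamma$. The eigenvalues of $g^{o(g)}\in\Gamma_0$ on the induced representation are those of its $\Gamma$-conjugates on $M_0$. Each conjugate has the form $g'^{\,o(g')}$ with $o(g')=o(g)$. So $1$ is not among these eigenvalues when $o(g)$ is not a power of $p$. The induced representation has finite image, hence is defined over a finite field. Restricting scalars to $\FF_p$ gives $M$.
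\end{proof}

\section{Proof of the main results}\label{secmain}

\subsection{Undoing an additive polynomial on a plane}\label{subsecundo}

Let $\Omega$ be a field containing $\FF_q$. Let $V,W\subset\Omega$ be $\FF_q$-subspaces with
$$\dim V=n\geq1,\qquad\dim W=2,\qquad V\cap W=0.$$
Choose bases $v_1,\dots,v_n$ of $V$ and $w_1,w_2$ of $W$. Let $V^\dagger$ be the $\FF_q$-span of the elements
$$\frac{\Delta(v'_1,\dots,v'_{n-1},w_1,w_2)}{\Delta(v_1,\dots,v_n)},\qquad v'_1,\dots,v'_{n-1}\in V.$$
A change of bases multiplies these elements by a factor in $\FF_q^\times$. So $V^\dagger$ depends only on $(V,W)$, and so does the $\FF_q$-linear polynomial
$$\lambda=e_{V^\dagger}\circ e_V.$$

\begin{prop}\label{undo}
With this notation, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The space $V^\dagger$ has dimension $n$.
\item There is $\kappa\in\Omega^\times$ such that $\lambda(w)=\kappa w^{q^n}$ for all $w\in W$.
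\item Let $g$ be an automorphism of $\Omega$ that preserves $V$ and $W$. Then $g$ preserves $V^\dagger$, and fixes $\kappa$ and the coefficients of $\lambda$. If moreover $g$ fixes $\FF_q$ and $W$ pointwise, then its action on $V^\dagger$ is dual to its action on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $(z_1,\dots,z_{n+2})=(v_1,\dots,v_n,w_1,w_2)$, and put
\begin{equation}\label{cofactors}
d_i=(-1)^i\,\frac{\Delta(z_1,\dots,\widehat{z_i},\dots,z_{n+2})}{\Delta(v_1,\dots,v_n)}.
\end{equation}
Then $d_1,\dots,d_n$ span $V^\dagger$, and \eqref{moore} gives
$$d_{n+1}=(-1)^{n+1}e_V(w_2),\qquad d_{n+2}=(-1)^ne_V(w_1).$$
Set $S(m,j)=\sum_{i=1}^{n+2}d_i^{q^m}z_i^{q^j}$. Consider the matrix whose rows are the vector $(z_i)$ raised to the powers $1,q,\dots,q^n$ and $q^j$. Expanding its determinant along the last row shows that $S(0,j)=0$ for $0\leq j\leq n$, and that $S(0,n+1)\neq0$. Taking $q^m$-th powers, we get
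\begin{equation}\label{orthogonality}
S(m,j)=0\quad\text{for }m\leq j\leq m+n,\qquad S(m,m+n+1)\neq0.
\end{equation}

The matrix $\big(S(m,m'+n+1)\big)_{0\leq m,m'\leq n+1}$ is therefore triangular with nonzero diagonal. It is the product of the Moore matrix of $d_1,\dots,d_{n+2}$ with another square matrix. Hence $d_1,\dots,d_{n+2}$ are linearly independent over $\FF_q$. This proves (1), and also shows that $\lambda(w_1)\neq0$.

Write $e_{V^\dagger}=\sum_{m=0}^nr_mx^{q^m}$. By \eqref{orthogonality}, we have $S(m,n)=0$ for all $0\leq m\leq n$. Therefore
$$0=\sum_{m=0}^nr_mS(m,n)=\sum_{i=1}^{n+2}e_{V^\dagger}(d_i)\,z_i^{q^n}=(-1)^n\left(\lambda(w_1)w_2^{q^n}-\lambda(w_2)w_1^{q^n}\right).$$
So (2) holds for $w_1$ and $w_2$ with $\kappa=\lambda(w_1)/w_1^{q^n}$. It holds on $W$ by $\FF_q$-linearity.

The first part of (3) holds because $V^\dagger$, $\lambda$ and $\kappa$ are independent of the bases. For the second, the Moore determinants in the definition of $V^\dagger$ give a $g$-equivariant $\FF_q$-linear surjection
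$$\textstyle\bigwedge^{n-1}V\otimes\left(\bigwedge^nV\right)^{-1}\longrightarrow V^\dagger.$$
It is an isomorphism by (1), and its source is the dual of $V$.
\end{proof}

\subsection{A one-parameter family of covers of $\PP^1_k$}\label{subsecfamily}

\begin{prop}\label{family}
Let $k$ be an infinite perfect field of characteristic $p$ with $\cd(k)\leq1$. Let $B$ be the set of all roots of a polynomial \eqref{affinepoly} with $c_2\neq0$, and let $x_0\in k\setminus B$. Let $E/k$ be a finite Galois extension containing $B$ and $\FF_q$. Then there is a non-constant $\varphi\in k(u)$ such that $\varphi(\infty)=x_0$ and $\varphi^*\alpha=0$ for every class $\alpha$ of level $E$.
\end{prop}

\begin{proof}
Let $M$ be the module given by Theorem \ref{thmmodule} for $\Gamma_E\subset\Gamma_k$. Put
$$n=\dim_{\FF_p}M,\qquad Q=q^n,\qquad A=\{b^{1/Q}:b\in B\},\qquad P=x_0^{1/Q}.$$
As $k$ and $E$ are perfect, we have $P\in k\setminus A$ and $A\subset E$. The set $B$ is a Galois-stable coset of a two-dimensional $\FF_q$-subspace of $\kb$, so the same is true of $A$. Let $W=\{a-a':a,a'\in A\}\subset E$ be the corresponding subspace.

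\medskip
\textit{Step 1: embedding the module.} Put $M_q=M\otimes_{\FF_p}\FF_q$, and fix a nonzero $m_0\in M_q$. We extend each $\iota\in\Hom_{\FF_p}(M,\kb)\simeq\kb^{\,n}$ to $M_q$ by $\FF_q$-linearity, and consider the conditions
\begin{equation}\label{generic}
(P-a)\,\iota(m)\neq w\,\iota(m_0)\qquad\text{for all }a\in A,\ w\in W,\ m\in M_q\setminus\{0\}.
\end{equation}
Each of them says that a $\kb$-linear form in $\iota$ does not vanish, and none of these forms is identically zero. Indeed, if $m$ and $m_0$ are independent over $\FF_q$, they remain so in $M\otimes\kb$, and $P\neq a$. If $m=cm_0$ with $c\in\FF_q^\times$, then $c(P-a)\neq w$ because $P-a\notin W$.

By Galois descent, the $\Gamma_k$-equivariant maps form a $k$-structure on $\Hom_{\FF_p}(M,\kb)$. As $k$ is infinite, they are Zariski dense. Choose an equivariant $\iota$ satisfying \eqref{generic}. The case $w=0$ shows that $\iota$ is injective on $M_q$. Thus $V=\iota(M_q)$ is a Galois-stable $\FF_q$-subspace of $\kb$ of dimension $n$, isomorphic to $M_q$ as an $\FF_q[\Gamma_E]$-module.

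\medskip
\textit{Step 2: the polynomial $\Lambda$.} Let $F=k(u)$. The subspaces $uV$ and $W$ of $F^s$ are stable under $\Gamma_F$ and meet only in $0$. Let $\lambda$ and $\kappa$ be attached to the pair $(uV,W)$ as in Proposition \ref{undo}. By part (3), we have $\lambda\in F[x]$ and $\kappa\in F^\times$. For $a\in A$, define
\begin{equation}\label{defLambda}
\Lambda(x)=\kappa^{-1}\lambda(x-a)+a^Q.
\end{equation}
If $a'\in A$, then $\kappa^{-1}\lambda(a-a')=a^Q-a'^Q$ by part (2). So $\Lambda$ does not depend on $a$. Since $\Gamma_F$ permutes $A$, it follows that $\Lambda\in F[x]$. Conditions (i) and (ii) of Theorem \ref{criterion} are clear from \eqref{defLambda}.

We check (iii). Let $y\in F^s\setminus A$ with $\Lambda(y)=a^Q$ for some $a\in A$. Then $z=y-a$ is a nonzero root of $\lambda$. An element $g\in\Gamma_{F(y)}$ fixes $\Lambda(y)$, hence $a$, hence $z$. Let $o$ be the order of its image in $\gal(E/k)$, and put $h=g^o$. Then $h$ fixes $\FF_q$ and $W$ pointwise.

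If $e_{uV}(z)=0$, then $z$ is a nonzero vector of $uV$ fixed by $h$. Otherwise, $e_{uV}(z)$ is a nonzero vector of $(uV)^\dagger$ fixed by $h$. By Proposition \ref{undo}(3), in both cases $h$ has the eigenvalue $1$ on $uV\simeq M_q$, and hence on $M$. By the choice of $M$, the integer $o$ is a power of $p$. This holds for every $g\in\Gamma_{F(y)}$, which proves (iii).

\medskip
\textit{Step 3: the function $\varphi=\Lambda(P)$ is not constant.} Let $v_1,\dots,v_n$ be a basis of $V$. We have
$$\Delta(uv_1,\dots,uv_n)=u^{1+q+\dots+q^{n-1}}\Delta(v_1,\dots,v_n).$$
So the elements $d_i$ of \eqref{cofactors} for the pair $(uV,W)$ lie in $\kb[u,u^{-1}]$, and so do $\kappa$ and the coefficients of $\lambda$. If $u_0\in\kb^\times$ satisfies $u_0V\cap W=0$, then setting $u=u_0$ gives the corresponding objects for the pair $(u_0V,W)$. In particular $\kappa(u_0)\neq0$.

For $a\in A$, put $u_a=(P-a)/\iota(m_0)$. Condition \eqref{generic} says that $u_aV\cap W=0$. Moreover $P-a\in u_aV$, so $\lambda(P-a)$ vanishes at $u=u_a$. By \eqref{defLambda}, we get $\varphi(u_a)=a^Q$. Thus $\varphi$ takes at least $q^2$ values. Theorem \ref{criterion} now shows that $\varphi^*\alpha=0$ for every $\alpha$ of level $E$.

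\medskip
\textit{Step 4: the value at infinity.} As a polynomial in $u$, the product $e_{uV}(x)$ has degree $Q-1$ and leading coefficient $cx$, for some $c\in\kb^\times$. For $i\leq n$, the degree of $d_i$ in $u$ is at most
$$\sum_{j=2}^nq^j-\sum_{j=0}^{n-1}q^j=Q-q-1<Q-1.$$
Therefore
$$u^{-(Q-1)Q}\lambda(x)=\prod_{d\in(uV)^\dagger}\left(u^{1-Q}e_{uV}(x)-u^{1-Q}d\right)$$
is regular at $u=\infty$, with value $(cx)^Q$. Substituting a nonzero element of $W$ for $x$ shows that $u^{-(Q-1)Q}\kappa$ has the value $c^Q$ there. So $\Lambda$ specialises to $x^Q$, and $\varphi(\infty)=P^Q=x_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmline}}\label{subsecline}

Assume (a). We may enlarge $B$ to the set of all roots of \eqref{affinepoly}. Write each of the given classes as the sum of a class of order prime to $p$ and a class of $p$-power order. Choose $E$ containing $B$ and $\FF_q$ such that all the classes of the first kind are of level $E$. Proposition \ref{family} gives a morphism $\varphi$ that kills them and has the prescribed value at $\infty$. By \ref{B4}, replacing $\varphi(u)$ with $\varphi(u^{p^e})$ for large $e$ also kills the classes of the second kind. This does not change $\varphi(\infty)$.

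Assume (b). Any three points of $\PP^1(\kb)$ satisfy (b), so after adding rational points we may suppose that $|B|\geq3$. For some $q$, the set $B$ lies in a $\PGL_2(\kb)$-translate $S$ of $\PP^1(\FF_q)$. Two such translates that share three points are equal. Hence $S$ is Galois-stable.

As $k$ is infinite, we may choose the coordinate $x$ over $k$ so that $\infty\notin S$. Then $S$ is the zero set of $l_1^ql_2-l_1l_2^q$, for two polynomials $l_1,l_2\in\kb[x]$ of degree at most one. Therefore
$$\prod_{t\in S}(x-t)=x^{q+1}+c_0x^q+c_1x+c_2\qquad\text{with }c_0,c_1,c_2\in k.$$
After the substitution $x\mapsto x-c_0$, we may assume that $c_0=0$. Then $c_2\neq0$, since $x(x^q+c_1)$ has a multiple root. Let $\psi(y)=y^{q-1}$. The set $\psi^{-1}(S)$ consists of the nonzero roots of
$$y^{q^2}+c_1y^q+c_2y.$$
So case (a) applies to the pullbacks by $\psi$ of the given classes, and we compose the resulting morphism with $\psi$.

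In both cases, unirationality follows from Lemma \ref{enriques}. \qed

\begin{rem}
In case (a), let $X\to\PP^1_k$ be a Severi--Brauer bundle smooth outside $B$, and let $x_0\in k$ not be a root of \eqref{affinepoly}. Then the $R$-equivalence class of any rational point of $X$ above $x_0$ is Zariski dense. Indeed, take $\varphi$ with $\varphi(\infty)=x_0$. Over $\varphi^{-1}(\PP^1_k\setminus B)$, the base change of $X$ is the projectivisation of a vector bundle. Its rational points are dense and all $R$-equivalent, and its fibre over $\infty$ is $X_{x_0}$.
\end{rem}

\subsection{Proof of Theorem \ref{thmplane} and Corollary \ref{corplane}}\label{subsecplane}

We begin with the corollary. Use homogeneous coordinates $(s:x:z)$, and note that $O=(0:1:0)$ does not lie on $D$. Let
$$k=\bigcup_{e\geq0}k_0(s^{1/p^e}).$$
This field is infinite and perfect. It has the same absolute Galois group as $k_0(s)$, so $\cd(k)\leq1$ by Tsen's theorem.

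Consider the morphism $j:\PP^1_k\to\PP^2_{k_0}$ given by $x\mapsto(s:x:1)$, which sends $\infty$ to $O$. The set $j^{-1}(D)$ consists of roots of
$$x^{q^2}+c_1(s,1)x^q+c_2(s,1)x+c_3(s,1).$$
Apply Theorem \ref{thmline}(a) to the pullbacks by $j$ of the given classes. We obtain $\varphi\in k(u)\setminus k$ such that they vanish under the embedding
$$k_0(s,x)\hookrightarrow k(u),\qquad s\mapsto s,\quad x\mapsto\varphi.$$
The Brauer group commutes with increasing unions of fields. For $e$ large, we therefore have $\varphi\in k_0(s^{1/p^e},u)$, and the classes already vanish over this field. It is purely transcendental of transcendence degree two over $k_0$, so the embedding defines the required dominant map $\PP^2_{k_0}\dashrightarrow\PP^2_{k_0}$. Unirationality follows from Lemma \ref{enriques}.

Now let $D$ be a finite union of lines defined over $\overline{\FF}_p$. Choose coordinates over $\overline{\FF}_p$ such that $O\notin D$. For a suitable $q$, each line of $D$ has an equation $x=\mu s+\nu z$ with $\mu,\nu\in\FF_q$. Hence $D$ lies in the curve
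$$\prod_{\mu,\nu\in\FF_q}(x-\mu s-\nu z)=0.$$
The left-hand side is $e_W(x)$ for $W=\FF_qs+\FF_qz$. So it has the form $x^{q^2}+c_1(s,z)x^q+c_2(s,z)x$ with $c_2\neq0$, and Theorem \ref{thmplane} follows from the corollary. \qed

\end{document}
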